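\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\elt}[1]{\mathbb{E}(#1)}
\newcommand{\zz}[1]{\langle #1\rangle}
\newcommand{\demph}[1]{\textbf{\textup{#1}}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\tr}{tr}
\newenvironment{prooflike}[1]{\begin{trivlist}\item\textbf{#1}\ }
{\hfill$\Box$\end{trivlist}}
\newenvironment{proof}{\begin{prooflike}{Proof}}{\end{prooflike}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{predefn}[thm]{Definition}
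\newenvironment{defn}{\begin{predefn}\upshape}{\end{predefn}}
\newtheorem{preexamples}[thm]{Examples}
\newenvironment{examples}{\begin{preexamples}\upshape}{\end{preexamples}}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\begin{document}
\sloppy

\title{Counting colimits over an arbitrary finite category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Leinster's formula for the cardinality of a colimit requires the indexing
category to be Cauchy-complete and to have a weighting, and the diagram to be
nondegenerate. We remove the first two hypotheses and replace the third by an
explicit correction term. We determine the shapes for which the correction
always vanishes, and show that for no other shape can all colimits be counted
by a formula in finitely many limits. The rational trace formula of Gallauer
and of Ponto and Shulman is extended from EI-categories to categories with a
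directed factorization system. Finally, even under Leinster's hypotheses on the
shape, there need be no formula valid whenever the colimit is a homotopy
colimit.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The inclusion-exclusion formula counts a union by counting intersections.
Burnside's lemma counts orbits by counting fixed points. In both cases the
thing wanted is a colimit and the things counted are limits. How far can this
exchange be taken?

Leinster~\cite[Theorem~3.3]{L} gave the first general answer. Let $\A$ be a
finite Cauchy-complete category with a weighting, that is, rational numbers
$k^a$ satisfying $\sum_b|\A(a,b)|k^b=1$ for every $a$. If $X$ is a
nondegenerate diagram of finite sets on $\A$, then
\begin{equation}\label{eq:L}
|\colim X|=\sum_a k^a|Xa|.
\end{equation}
Under these hypotheses `nondegenerate' means `a sum of representables', so for
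groups the formula covers only free actions. He also showed that without a
weighting, the numbers $|Xa|$ need not determine $|\colim X|$, even for
nondegenerate $X$.

Our remedy is to count, in each set $Xa$, the solutions of systems of equations
$(Xf)(x)=(Xg)(x)$. Such a solution set is the set of maps $Y\to X$, where $Y$
is a quotient of a representable. These diagrams $Y$ form a category that has
M\"obius inversion whatever $\A$ may be (\S\ref{sec:cyclic}). Its coweighting
$\kappa_\bullet$ gives our main formula (\S\ref{sec:colim}): for \emph{every}
finite category $\A$ and \emph{every} diagram $X$ of finite sets on it,
\[
|\colim X|=\sum_Y\kappa_Y\,|\mathrm{Hom}(Y,X)|+b_1-b_2+b_3-\cdots.
\]
Here the $b_n$ are the Betti numbers of a finite poset attached to $X$. They
vanish when $X$ is nondegenerate, and also for all actions of a group, where we
recover Burnside's lemma.

One would like to have no correction term at all. We settle exactly when this
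is possible. If every span in $\A$ can be completed to a commutative square,
the correction is always zero. If not, then no function of finitely many
numbers $|\mathrm{Hom}(K,X)|$, linear or otherwise, computes $|\colim X|$ for
all $X$.

Later work on~(\ref{eq:L}) has concentrated on homotopy colimits. Fiore, L\"uck
and Sauer~\cite{FLS} and Berman~\cite{Ber} gave formulas for their Euler
characteristics under finiteness hypotheses on the shape. Gallauer~\cite{G} and
Ponto and Shulman~\cite{PS} proved an explicit trace formula for all finite
EI-categories (those whose endomorphisms are invertible), and \cite{PS} proves
an abstract one for absolute colimits. In \S\ref{sec:hocolim} we give an Euler
characteristic formula over an arbitrary finite category, and characterize the
shapes for which it applies to every diagram. We show that these include all
finite categories with an epi-mono factorization system, and find the
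coefficients of the trace formula for them. We work with rational vector
spaces; the generality of derivators in~\cite{G,PS} is not attempted.

These results suggest a conjecture. The colimit of a nondegenerate diagram is
also its homotopy colimit. Perhaps that is the true hypothesis, and every
finite category has a formula valid for all diagrams with this property. In
\S\ref{sec:counter} we disprove this, using a category that is Cauchy-complete
and has M\"obius inversion. We do not classify the shapes for which the
conjecture does hold.

Several of the methods have precedents. Inverting a matrix of homomorphism
counts by means of images goes back to Lov\'asz~\cite{Lov}; see also
Yoshida~\cite{Yos} and \cite[Theorem~1.6]{L}. Coweightings on orbit categories
of groups were studied by Jacobsen and M\o ller~\cite{JM}, and marks for finite
categories by Calder\'on et al.~\cite{CRRR}. Long cycles are a standard way of
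defeating homomorphism counts of graphs~\cite{CFLX}. The induction over ideals
in Theorem~\ref{thm:criterion} is a standard device in the representation
theory of monoids~\cite{Ste}. The resolution in Theorem~\ref{thm:fs} is a
relative bar resolution, of the kind used for bounded extensions of
algebras~\cite{CLMS}; for the related representation theory of Reedy
categories, see~\cite{DS,DLL}. The cutting and pasting in \S\ref{sec:counter}
is in the spirit of Levitt's work on local invariants~\cite{Lev}. Results
of~\cite{L} are numbered as in its first arXiv version.

\section{Cyclic diagrams}\label{sec:cyclic}

Throughout, $\A$ is a finite category, and a \demph{diagram} on $\A$ is a
functor from $\A$ to finite sets. An \demph{element} of $X$ is a pair $(a,x)$
with $x\in Xa$, and we abbreviate $(Xf)(x)$ to $fx$. The category of elements
is written $\elt{X}$; its set of connected components is $\colim X$. We call
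$X$ \demph{connected} if $\elt{X}$ is (so a connected diagram is nonempty). The
number of natural transformations $K\to X$ is written $[K,X]$.

\begin{defn}
A diagram is \demph{cyclic} if it is generated by one element. We write
$\Cyc(\A)$ for a skeleton of the category of cyclic diagrams on $\A$, and
$P(X)$ for the set of cyclic subdiagrams of $X$, ordered by inclusion.
\end{defn}

A cyclic diagram $Y$ is a quotient of some $\A(a,-)$, so $\Cyc(\A)$ is finite.
By the Yoneda Lemma, $[Y,X]$ is the number of $x\in Xa$ such that $fx=gx$
whenever $f$ and $g$ are identified in $Y$.

\begin{lemma}\label{lemma:inv}
The matrix $([Y,Z])_{Y,Z\in\Cyc(\A)}$ is invertible over $\Q$.
\end{lemma}

\begin{proof}
Let $s(Y,Z)$ and $i(Y,Z)$ be the numbers of surjections and injections
$Y\to Z$. A quotient of a cyclic diagram is cyclic, so factorizing through
images gives
\[
[Y,Z]=\sum_{U\in\Cyc(\A)} s(Y,U)\,i(U,Z)/|\Aut U|.
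\]
When $\Cyc(\A)$ is ordered by number of elements, the matrices $s$ and $i$ are
triangular with diagonal entries $|\Aut U|$.
\end{proof}

So for any function $\phi$ from the objects of $\Cyc(\A)$ to $\Q$, there are
unique rationals $c_Y$ such that $\sum_Yc_Y[Y,Z]=\phi(Z)$ for all cyclic $Z$.
We extend $\phi$ to all diagrams by putting
\[
\widehat\phi(X)=\sum_{Y\in\Cyc(\A)}c_Y[Y,X].
\]

\begin{propn}\label{propn:ext}
Let $X$ be a diagram on $\A$.
\begin{enumerate}
\item\label{item:val} $\widehat\phi(\emptyset)=0$, and if $X$ is the union of
subdiagrams $X_1$ and $X_2$ then
$\widehat\phi(X)=\widehat\phi(X_1)+\widehat\phi(X_2)-\widehat\phi(X_1\cap X_2)$.
\item\label{item:chains} $\widehat\phi(X)=\sum(-1)^n\phi(Z_0)$, where the sum
is over all $n\geq0$ and chains $Z_0<\cdots<Z_n$ in $P(X)$.
\end{enumerate}
\end{propn}

\begin{proof}
A map from a cyclic diagram to $X_1\cup X_2$ lands in $X_1$ or in $X_2$,
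which gives~(\ref{item:val}).

For~(\ref{item:chains}), put $\gamma(Z)=\sum_Yc_Y\,s(Y,Z)$. Sorting the maps
$Y\to X$ by their images gives $\widehat\phi(X)=\sum_{Z\in P(X)}\gamma(Z)$.
The same equation for a member $Z$ of $P(X)$ reads
$\phi(Z)=\sum_{Z'\leq Z}\gamma(Z')$. Hence
$\gamma(Z)=\sum_{Z'\leq Z}\phi(Z')\mu(Z',Z)$, where $\mu$ is the M\"obius
function of $P(X)$. By Philip Hall's theorem~\cite[Corollary~1.5]{L},
$\mu(Z',Z)$ is the sum of $(-1)^n$ over all chains $Z'=Z_0<\cdots<Z_n=Z$.
\end{proof}

\section{Colimits}\label{sec:colim}

Taking $\phi$ to be constant at $1$, we obtain the unique numbers $\kappa_Y$
such that $\sum_Y\kappa_Y[Y,Z]=1$ for all cyclic $Z$. In the language
of~\cite{L}, they form the coweighting on $\Cyc(\A)$.

\begin{thm}\label{thm:main}
Let $\A$ be a finite category and $X$ a diagram on $\A$. Then
\[
|\colim X|=\sum_{Y\in\Cyc(\A)}\kappa_Y[Y,X]+\sum_{n\geq1}(-1)^{n-1}b_n,
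\]
where $b_n$ is the $n$th Betti number of the order complex of $P(X)$.
\end{thm}

\begin{proof}
By Proposition~\ref{propn:ext}(\ref{item:chains}), $\sum_Y\kappa_Y[Y,X]$ is the
Euler characteristic $\sum_{n\geq0}(-1)^nb_n$ of the order complex. There is an
arrow $x\to x'$ in $\elt{X}$ just when the subdiagram generated by $x$ contains
that generated by $x'$. So the components of $\elt{X}$ correspond to those of
$P(X)$, and $b_0=|\colim X|$.
\end{proof}

An object of a category is \demph{weakly initial} if it admits at least one
arrow to each object, and \demph{weakly terminal} in the dual case. A diagram
$X$ is \demph{nondegenerate} if every component of $\elt{X}$ is cofiltered;
this agrees with Leinster's definition by~\cite[Proposition~5.1]{L}.

\begin{cor}\label{cor:exact}
Suppose that each component of $\elt{X}$ has a weakly initial or a weakly
terminal object. Then
\begin{equation}\label{eq:exact}
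|\colim X|=\sum_Y\kappa_Y[Y,X].
\end{equation}
In particular, (\ref{eq:exact}) holds for every nondegenerate diagram on every
finite category.
\end{cor}

\begin{proof}
Each component of $P(X)$ has a greatest or a least element, so is contractible.
In a finite cofiltered category, the vertex of a cone on the identity functor
is weakly initial.
\end{proof}

\begin{examples}\label{egs:main}
In each case, uniqueness allows us to identify the formula by checking that it
gives $1$ on cyclic diagrams.
\begin{enumerate}
\item If $\A$ is a poset then every cyclic diagram is representable, and
$\kappa_\bullet$ is the weighting on $\A$. So (\ref{eq:exact})
is~(\ref{eq:L}), which includes inclusion-exclusion.

\item If $\A$ is a group $G$ then the cyclic diagrams are the transitive
$G$-sets, $P(X)$ is discrete, and (\ref{eq:exact}) is Burnside's lemma:
$|X/G|=\frac1{|G|}\sum_g|\Fix(Xg)|$.

\item If $\A$ consists of two arrows $f,g\colon a\to b$ then $X$ is a graph,
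and the right-hand side of~(\ref{eq:exact}) is
$|Xb|-|Xa|+|\{x:fx=gx\}|$. It is correct exactly when deleting the loops
leaves a forest.

\item\label{eg:W} Let $\W$ be Leinster's category without a
weighting~\cite[Examples~1.11]{L}. It has objects $a_1,\ldots,a_4$. Its
arrows are the identities, arrows $f_{jk}\colon a_j\to a_k$ for $j\leq3$ and
$k\leq4$ (with $f_{33}=1$), and three more arrows $g_{jk}\colon a_j\to a_k$,
for $jk=12,21,24$. Every composite of two non-identity arrows is an $f_{jk}$.
Formula~(\ref{eq:exact}) is
\[
|\colim X|=|Xa_4|-|Xa_2|+|\{x\in Xa_2:f_{24}x=g_{24}x\}|.
\]
Indeed, if $X$ is generated by some $x\in Xa_2$ with $f_{24}x\neq g_{24}x$
then $|Xa_4|=2$, and $x$ is the only element at which the equation fails. For
any other cyclic $X$, we have $|Xa_4|=1$ and the equation never fails.
\end{enumerate}
\end{examples}

Could a better formula be correct for every diagram? To give this question its
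widest meaning, we allow arbitrary functions of finitely many numbers $[K,X]$,
where the diagrams $K$ need not be cyclic.

\begin{defn}
Diagrams $X$ and $X'$ are \demph{$r$-equivalent} if $[K,X]=[K,X']$ for every
diagram $K$ with at most $r$ elements.
\end{defn}

It is enough to check this for connected $K$, since $[K,X]$ is a product over
the components of $K$.

\begin{thm}\label{thm:dichotomy}
For a finite category $\A$, the following are equivalent:
\begin{enumerate}
\item\label{item:span} for all arrows $f$ and $g$ with the same domain, there
exist $f'$ and $g'$ with $f'f=g'g$
\item\label{item:all} equation~(\ref{eq:exact}) holds for all diagrams on $\A$
\item\label{item:local} for some $r$, any two $r$-equivalent diagrams on $\A$
have colimits of the same cardinality.
\end{enumerate}
\end{thm}

\begin{proof}
Assume~(\ref{item:span}). In $\elt{X}$, the relation of admitting arrows to a
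common object is then transitive, so it holds between any two objects of the
same component. By finiteness each component has a weakly terminal object, and
(\ref{item:all}) follows from Corollary~\ref{cor:exact}. Clearly
(\ref{item:all}) implies~(\ref{item:local}).

Now suppose that (\ref{item:span}) fails for arrows $f$ and $g$ out of $a$.
Then the subdiagrams $U$ and $V$ of $\A(a,-)$ generated by $f$ and $g$ are
disjoint. For even $n\geq4$, take copies $R_j$ of $\A(a,-)$ indexed by
$j\in\mathbb{Z}/n$. Glue $R_j$ to $R_{j+1}$ along $U$ when $j$ is even and
along $V$ when $j$ is odd. The result $C_n$ is connected. Each $R_j$ embeds in
it, and two of them meet only if they are adjacent.

Let $n>r$, and let $K$ be connected with at most $r$ elements. Any map
$K\to C_n$ sends each arrow of a spanning tree of $\elt{K}$ into a single
$R_j$, so lands in a union of at most $r$ consecutive copies. The preimage of
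this union under the evident map $C_{2n}\to C_n$ consists of two disjoint
copies of it. Hence $[K,C_{2n}]=2[K,C_n]$. So $C_{2n}$ and $C_n+C_n$ are
$r$-equivalent, while their colimits have $1$ and $2$ elements.
\end{proof}

\section{Homotopy colimits}\label{sec:hocolim}

The homotopy colimit of a diagram $X$ is the classifying space of $\elt{X}$,
which we denote by $BX$. The facts about it that we use are collected in the
Appendix. Call $X$ \demph{homologically finite} if $\bigoplus_nH_n(BX;\Q)$ is
finite-dimensional, so that the Euler characteristic $\chi(BX)$ is defined.

For cyclic $Z$, put $\phi(Z)=\chi(BZ)$ if $Z$ is homologically finite and
$\phi(Z)=0$ otherwise. Write $\lambda_Y$ for the resulting coefficients $c_Y$
of \S\ref{sec:cyclic}.

\begin{thm}\label{thm:hocolim}
Let $X$ be a diagram on a finite category. Suppose that $X$ is nondegenerate,
or that every cyclic subdiagram of $X$ is homologically finite. Then $X$ is
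homologically finite, and
\[
\chi(BX)=\sum_Y\lambda_Y[Y,X].
\]
\end{thm}

\begin{proof}
A nondegenerate diagram is a sum of cyclic diagrams $Z$ with $BZ$ contractible,
and both sides are additive on sums.

In the second case we use induction on the number of elements. If $X$ is empty
or cyclic, there is nothing to prove. Otherwise, let $Z$ be a maximal member of
$P(X)$ and let $X'$ be the union of the other members. Then $X=Z\cup X'$, and
both $Z$ and $X'$ are proper subdiagrams. Apply the Mayer--Vietoris sequence
and Proposition~\ref{propn:ext}(\ref{item:val}).
\end{proof}

We next ask when this applies to every diagram. Let $\Lambda$ be the category
algebra of $\A$ over $\Q$. Its basis is the set of arrows, and the product of
two arrows is their composite if defined and $0$ if not. A functor $V$ from
$\A$ to vector spaces is a left $\Lambda$-module, and the constant functor $\Q$
on $\A^{\mathrm{op}}$ is a right module $T$. Put
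$H_n(\A;V)=\Tor^\Lambda_n(T,V)$. For the linearization $V=\Q X$ of a diagram,
this is $H_n(BX;\Q)$. All modules below are finite-dimensional.

\begin{defn}
A \demph{trace formula} for $\A$ is a family of rationals $k^g$, indexed by the
endomorphisms $g$ in $\A$, such that for every module $V$ and endomorphism
$\theta$ of $V$, the space $\bigoplus_nH_n(\A;V)$ is finite-dimensional and
\[
\sum_n(-1)^n\tr\bigl(\theta\mid H_n(\A;V)\bigr)
=\sum_{g\colon a\to a}k^g\tr\bigl(V(g)\theta_a\bigr).
\]
\end{defn}

Taking $V=\Q X$ and $\theta=1$ gives $\chi(BX)=\sum_gk^g|\Fix(Xg)|$. So when
there is a trace formula, the only equations that need be counted are those of
the form $gx=x$.

\begin{thm}\label{thm:criterion}
For a finite category $\A$, the following are equivalent:
\begin{enumerate}
\item\label{item:cyc} each of the finitely many cyclic diagrams on $\A$ is
homologically finite
\item\label{item:fin} every diagram on $\A$ is homologically finite
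\item\label{item:perf} $T$ has finite projective dimension
\item\label{item:trace} $\A$ has a trace formula.
\end{enumerate}
\end{thm}

The implication (\ref{item:perf})$\Rightarrow$(\ref{item:trace}) is a case of
the linearity principle of~\cite{PS}.

\begin{proof}
Clearly (\ref{item:trace}) implies~(\ref{item:cyc}), and (\ref{item:cyc})
implies~(\ref{item:fin}) by Theorem~\ref{thm:hocolim}. Given~(\ref{item:perf}),
there is a finite resolution of $T$ by finite sums of modules
$\varepsilon\Lambda$, where $\varepsilon$ is an idempotent in some
$1_a\Lambda1_a$. The trace of $\theta$ on
$\varepsilon\Lambda\otimes_\Lambda V=\varepsilon V$ is
$\tr(V(\varepsilon)\theta_a)$, and (\ref{item:trace}) follows.

Assume~(\ref{item:fin}). Call a module $V$ \emph{good} if
$\bigoplus_nH_n(\A;V)$ is finite-dimensional. Summands of good modules are
good, and if two terms of a short exact sequence are good then so is the third.
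It suffices to prove that every module is good: for then
$\Lambda/\mathrm{rad}\,\Lambda$ is good, so the minimal projective resolution
of $T$ is finite.

An \emph{ideal} is a set of arrows closed under composition with arbitrary
arrows on either side. We prove by downward induction on the ideal $I$ that
every module $V$ annihilated by $I$ is good; the case $I=\emptyset$ is the one
wanted. If $I$ contains all arrows then $V=0$. Otherwise, choose a minimal
ideal $J$ properly containing $I$. If $J^2\subseteq I$ then $JV$ and $V/JV$ are
annihilated by $J$, so $V$ is good.

If $J^2\not\subseteq I$ then, by minimality, $J=I\cup J^n$ for all $n\geq1$.
So there are arbitrarily long composites of arrows of $J$ lying outside $I$. In
a long enough one, two partial composites coincide, giving $h=wh$ with
$h\notin I$ and $w\in J$ an endomorphism. An idempotent power $e\colon a\to a$
of $w$ then lies in $J\setminus I$, and $J$ is generated by $I$ and $e$.

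Let $G=e\A e\setminus I$. For $g\in G$, minimality of $J$ gives $e=ugv$, and we
may take $u,v\in e\A e$. Since the monoid $e\A e$ is finite, $g$ is invertible
in it. Thus $G$ is the group of units of $e\A e$. Now $\A e$ and $\A e\cap I$
are subdiagrams of $\A(a,-)$, so the module $U=\Q(\A e)/\Q(\A e\cap I)$ is
good. Hence so is the summand $U\otimes_{\Q G}eV$ of $U\otimes_\Q eV$. Since
$eU=\Q G$, the multiplication map $U\otimes_{\Q G}eV\to V$ has kernel and
cokernel annihilated by $e$. They are also annihilated by $I$, hence by $J$,
so they are good. Therefore $V$ is good.
\end{proof}

We now give a combinatorial condition guaranteeing a trace formula.

\begin{defn}
A \demph{directed factorization system} on $\A$ is a pair of subcategories
$\mathcal{E}$ and $\mathcal{M}$, each containing all the isomorphisms and no
non-invertible endomorphism, such that every arrow of $\A$ is a composite $me$
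with $e\in\mathcal{E}$ and $m\in\mathcal{M}$, uniquely up to replacing $(m,e)$
by $(mi^{-1},ie)$ for an isomorphism $i$.
\end{defn}

No degree function is required, in contrast to Reedy categories. Passing to a
skeleton, we may assume that $\A$ is skeletal. For an object $a$ and
$p,q\geq0$, consider the strings of non-invertible arrows
\[
a=a_0\to a_1\to\cdots\to a_{p+q}
\]
whose first $p$ arrows are in $\mathcal{M}$ and whose last $q$ are in
$\mathcal{E}$. Let $\St_{p,q}(a)$ be the set of such strings modulo the action
of $\Aut(a_1)\times\cdots\times\Aut(a_{p+q})$. The group $\Aut(a)$ acts on it
by precomposition. Every circuit in $\mathcal{E}$ or in $\mathcal{M}$ consists
of isomorphisms~\cite[Lemma~1.3]{L}, so $\St_{p,q}(a)$ is empty unless $p$ and
$q$ are less than the number of objects. Strings of this shape also appear in
Leinster's formula for the M\"obius function~\cite[Theorem~1.6]{L}.

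\begin{thm}\label{thm:fs}
A finite skeletal category with a directed factorization system has a trace
formula, in which $k^g=0$ for non-invertible $g$, and
\[
k^g=\frac1{|\Aut(a)|}\sum_{p,q\geq0}(-1)^{p+q}\,\bigl|\St_{p,q}(a)^g\bigr|
\qquad(g\in\Aut(a)).
\]
\end{thm}

\begin{proof}
Let $S$, $E$ and $M$ be the subalgebras of $\Lambda$ spanned by the
isomorphisms, by $\mathcal{E}$ and by $\mathcal{M}$. The algebra $S$ is
semisimple. As $S$-bimodules, $E=S\oplus\bar E$ and $M=S\oplus\bar M$, where
$\bar E$ and $\bar M$ are spanned by the non-invertible arrows. Their tensor
powers over $S$ are eventually zero. Unique factorization says that
multiplication $M\otimes_SE\to\Lambda$ is bijective. So $\Lambda$ is a
projective left $M$-module, and $\Lambda/M\cong M\otimes_S\bar E$ as
$(M,S)$-bimodules.

For a right $\Lambda$-module $N$, define $\Omega N$ by the exact sequence
\begin{equation}\label{eq:ses1}
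0\to\Omega N\to N\otimes_M\Lambda\to N\to0.
\end{equation}
Over $M$ this is split by $n\mapsto n\otimes1$. So as right $S$-modules,
$\Omega N\cong N\otimes_M(\Lambda/M)\cong N\otimes_S\bar E$. In the same way,
for a right $M$-module $N$, the kernel $\Omega'N$ of $N\otimes_SM\to N$ is
isomorphic to $N\otimes_S\bar M$ as a right $S$-module. Since
$-\otimes_M\Lambda$ is exact, we obtain an exact sequence
\begin{equation}\label{eq:ses2}
0\to(\Omega'N)\otimes_M\Lambda\to N\otimes_S\Lambda\to N\otimes_M\Lambda\to0,
\end{equation}
whose middle term is projective. Both $\Omega$ and $\Omega'$ give zero after
finitely many iterations. By~(\ref{eq:ses2}), every module
$N\otimes_M\Lambda$ has finite projective dimension, and then
by~(\ref{eq:ses1}), so does every right $\Lambda$-module.

Fix $V$ and $\theta$, and put
$\ell(N)=\sum_n(-1)^n\tr(\theta\mid\Tor_n^\Lambda(N,V))$. This is additive on
short exact sequences. Iterating~(\ref{eq:ses1}) and then~(\ref{eq:ses2}) gives
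\[
\ell(T)=\sum_{p,q}(-1)^{p+q}
\tr\bigl(\theta\mid T\otimes_S\bar E^{\otimes q}\otimes_S\bar M^{\otimes p}
\otimes_SV\bigr).
\]
The space on the right is
$\bigoplus_a\Q\St_{p,q}(a)\otimes_{\Q\Aut(a)}V(a)$. Averaging over $\Aut(a)$,
the trace of $\theta$ on the $a$th summand is
$|\Aut(a)|^{-1}\sum_g|\St_{p,q}(a)^g|\tr(V(g)\theta_a)$.
\end{proof}

\begin{examples}
\begin{enumerate}
\item In an EI-category, take $\mathcal{E}$ to be the isomorphisms and
$\mathcal{M}$ to be everything. This is the case treated in~\cite{G,PS}.

\item In a finite category, an endomorphism that is monic or epic is
invertible. So every epi-mono factorization system is directed. The theorem
therefore applies to any finite full subcategory of finite sets, groups or
graphs that is closed under images, and to its opposite.

\item Let $\A^{\mathrm{op}}$ be the category of sets with $1$ or $2$ elements,
and let $\tau$ be the transposition. Then every diagram $X$ satisfies
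$\chi(BX)=|X1|-\frac12|X2|+\frac12|\Fix(X\tau)|$.
\end{enumerate}
\end{examples}

\section{A counterexample}\label{sec:counter}

Call a diagram $X$ \demph{contractible} if $BX$ is. The map $BX\to\colim X$ is
a homotopy equivalence just when $X$ is a sum of contractible diagrams. If $\A$
has a trace formula then it computes $|\colim X|$ for all such $X$. In general,
no formula does.

\begin{thm}\label{thm:counter}
There is a finite Cauchy-complete category $\A$, with M\"obius inversion and
with no non-trivial automorphisms, that has the following property. For every
$r$ there are $r$-equivalent diagrams $X$ and $X'$ on $\A$, both sums of
contractible diagrams, such that $|\colim X|=|\colim X'|+1$.
\end{thm}

In particular, Theorem~\ref{thm:hocolim} cannot be extended to all
homologically finite diagrams, however the formula is modified.

The proof has two parts. First we find a category $\D$ on which no additive
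invariant can count contractible components. Then we show that a formula on a
suitable enlargement of $\D$ would produce such an invariant.

Let $N=\{1,x,x^2,y,y^2,x^3,0\}$, a multiplicative submonoid of
$\Q[x,y]/(xy,\,x^3-y^3)$. For a quotient monoid $Q$ of $N$, write
$q\colon Q\to Q/xQ$ for the map collapsing the ideal $xQ$ to $0$. Let $\D$ be
the category whose objects are the sets
\[
z=\{0\},\qquad u=N,\qquad t=N/xN=\{1,y,y^2,0\},
\]
and whose arrows are the identities, the multiplications $n\colon u\to u$ and
the maps $qn\colon u\to t$ ($n\in N$), and the maps $z\to u$, $z\to t$ and
$u\to z$ with value $0$. Its matrix of hom-set cardinalities is
\[
\begin{pmatrix}1&1&1\\1&7&4\\0&0&1\end{pmatrix},
\]
which is invertible. The object $z$ is initial. There are no non-trivial
automorphisms, and the only non-trivial idempotent, $0\colon u\to u$, splits
through $z$.

Call a diagram $X$ on $\D$ \demph{pointed} if $|Xz|=1$. The element of $Xz$
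then generates a copy of the terminal diagram $1$, whose elements we call base
points. Each quotient monoid $Q$ of $N$ gives a pointed diagram $X_Q$, with
$X_Qu=Q$ and $X_Qt=Q/xQ$. For example, $X_N=\D(u,-)$. We use the quotients
\[
Q_1=N/(x=y^2)=\{1,y,y^2,0\},\qquad Q_2=N/(y=x^2)=\{1,x,x^2,0\},
\]
and put $X_1=X_{Q_1}$, $X_2=X_{Q_2}$ and $R=\D(t,-)$. Note that $|X_1t|=3$ and
$|X_2t|=2$.

\begin{lemma}\label{lemma:contr}
The diagrams $X_1$, $X_2$ and $R$ are contractible.
\end{lemma}

\begin{proof}
Representables are contractible, which deals with $R$. Take the category $\W$
of Example~\ref{egs:main}(\ref{eg:W}). Define $i\colon\W\to\D$ by
\[
a_1,a_2\mapsto u,\quad a_3\mapsto z,\quad a_4\mapsto t,\qquad
g_{12}\mapsto x,\quad g_{21}\mapsto y,\quad g_{24}\mapsto q,
\]
sending each $f_{jk}$ to the constant map $0$. This is a functor because $xy$,
$yx$ and $qx$ are constant.

Let $Q$ be $N$, $Q_1$ or $Q_2$. By inspection, multiplication by $x$ is a
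bijection $Q\setminus yQ\to xQ\setminus\{0\}$, and multiplication by $y$ is a
bijection $Q\setminus xQ\to yQ\setminus\{0\}$. Consider the restriction
$i^*X_Q$. Its base points form a copy of $\W(a_3,-)$. Each $v\in Q\setminus yQ$,
regarded as an element at $a_1$, generates a copy of $\W(a_1,-)$ consisting of
$v$, $xv$ and the base points. Each $v\in Q\setminus xQ$, regarded as an
element at $a_2$, generates a copy of $\W(a_2,-)$ consisting of $v$, $yv$, $qv$
and the base points. These copies cover $i^*X_Q$, and any two of them meet in
exactly the base points. So $B(i^*X_Q)$ is a union of contractible complexes
glued along a common contractible subcomplex, and is contractible.

For $d\in\D$, the comma category $d\downarrow i$ is $\elt{i^*\D(d,-)}$. It is
contractible for $d=u$ by the case $Q=N$, and for $d=z$ and $d=t$ because
$i^*\D(d,-)$ is then representable. For any diagram $X$ on $\D$, the comma
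category of the functor $\elt{i^*X}\to\elt{X}$ under an element of $Xd$ is
isomorphic to $d\downarrow i$. So $B(i^*X)\simeq BX$ by Quillen's Theorem~A,
and the result follows.
\end{proof}

The weighting on $\D$ is $(\frac12,-\frac12,1)$. So the right-hand side
of~(\ref{eq:L}) is already wrong for these diagrams: it is $\frac32$ for $X_1$
and $\frac12$ for $X_2$.

For a pointed subdiagram $U$ of a pointed diagram $Y$, write $Y/U$ for the
pushout of $Y\leftarrow U\to1$.

\begin{lemma}\label{lemma:add}
Let $F$ be an isomorphism-invariant function from diagrams on $\D$ to an
abelian group. Suppose that $F$ is additive on sums, and that
\begin{equation}\label{eq:add}
F(Y/U)=F(Y)+F(1)-F(U)
\end{equation}
whenever $U\subseteq Y$ are pointed. Then $F(X_1)=F(X_2)+F(R)$.
\end{lemma}

\begin{proof}
Build $X_1$ or $X_2$ from its base points by adjoining one element at a time:
first the elements at $t$, then those at $u$ in decreasing order of degree.
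Each stage is a subdiagram. The quotient of a stage by its predecessor is $1+R$
when the new element is at $t$. When the new element is at $u$, the quotient is
the pointed diagram $S$ having a single non-base element, at $u$, which is sent
to a base point by every non-identity arrow. So by~(\ref{eq:add}),
\begin{align*}
F(X_1)&=F(1)+2F(R)+3\bigl(F(S)-F(1)\bigr),\\
F(X_2)&=F(1)+F(R)+3\bigl(F(S)-F(1)\bigr).
\end{align*}
Subtracting gives the result.
\end{proof}

We turn to the second part. Fix $r\geq1$. For a finite category $\C$, let
$\Gamma(\C)$ be the free abelian group on the isomorphism classes of diagrams
on $\C$, modulo those combinations $\sum n_XX$ such that $\sum n_X[K,X]=0$ for
every connected $K$ with at most $r$ elements. The class of a sum of diagrams
is the sum of their classes, and diagrams with the same class are
$r$-equivalent.

Let $\LL$ be the category $(b_0\leftarrow m\to b_1)$. A \demph{zigzag} on $\C$
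is a sequence
\[
Z=(Z_0\leftarrow Z_1\to Z_2\leftarrow\cdots\to Z_{4n})
\]
of diagrams on $\C$ and maps between them. It defines a diagram $\zz{Z}$ on
$\C\times\LL$, whose values at $b_0$, $b_1$ and $m$ are the sums of the $Z_j$
over $j\equiv0\pmod4$, over $j\equiv2\pmod4$, and over odd $j$. The category
$\elt{\zz{Z}}$ is the Grothendieck construction of the zigzag of categories
$\elt{Z_j}$. So by Thomason's theorem, $B\zz{Z}$ is the homotopy colimit of the
spaces $BZ_j$.

Juxtaposition denotes concatenation of zigzags. We write $I_Y$ for the zigzag
of identities on $Y$ with $n=r$. A map $g\colon Y\to Y'$ is regarded as the
zigzag $Y\leftarrow Y\xrightarrow{g}Y'\leftarrow Y'\to Y'$, whose unlabelled
maps are identities, and $\bar g$ denotes its mirror image.

\begin{lemma}\label{lemma:cut}
If $Z$ ends at $Y$ and $Z'$ begins at $Y$, then in $\Gamma(\C\times\LL)$,
\[
\zz{ZI_YZ'}=\zz{ZI_Y}+\zz{I_YZ'}-\zz{I_Y}.
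\]
\end{lemma}

\begin{proof}
Each element of $\zz{ZI_YZ'}$ has a position $j$, which an arrow changes by at
most $1$. So the image of a connected diagram with at most $r$ elements
occupies at most $r$ consecutive positions. It therefore lies in one of the
subdiagrams $\zz{ZI_Y}$ and $\zz{I_YZ'}$, whose intersection is $\zz{I_Y}$.
\end{proof}

Now put $\C=\D\times\LL$ and $\A=\C\times\LL$. Both have initial objects, so
their terminal diagrams are contractible. Let $H$ be the quotient of
$\Gamma(\A)$ by the subgroup generated by all differences of two contractible
diagrams, and let $\star\in H$ be the common class of the contractible
diagrams. Call a map $Y\to Y'$ of diagrams a \demph{weak equivalence} if
$BY\to BY'$ is a homotopy equivalence.

\begin{lemma}\label{lemma:e}
The assignment $Y\mapsto\zz{I_Y}$ defines a homomorphism
$e\colon\Gamma(\C)\to H$. It takes contractible diagrams to $\star$, and
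$e(Y)=e(Y')$ whenever there is a weak equivalence $g\colon Y\to Y'$.
\end{lemma}

\begin{proof}
Let $\pi\colon\C\times\LL\to\C$ be the projection. Then
$\zz{I_Y}\cong\pi^*Y\times\zz{I_1}$, so
\[
[K,\zz{I_Y}]=[\pi_!K,Y]\cdot[K,\zz{I_1}],
\qquad\text{where }(\pi_!K)(c)=\colim K(c,-).
\]
If $K$ is connected with at most $r$ elements, then so is $\pi_!K$. Hence $e$
is well-defined. It takes contractible diagrams to $\star$ because
$B\zz{I_Y}\simeq BY$.

Write $I=I_Y$ and $I'=I_{Y'}$, and let $c\colon Y\to1$ and $c'\colon Y'\to1$ be
the unique maps. Lemma~\ref{lemma:cut} gives
\begin{align*}
\zz{\bar c\,I\,g\,I'}&=\zz{\bar c\,I}+\zz{I\,g\,I'}-\zz{I},\\
\zz{I\,g\,I'\,c'}&=\zz{I\,g\,I'}+\zz{I'\,c'}-\zz{I'}.
\end{align*}
The three diagrams $\zz{\bar c\,I}$, $\zz{I'c'}$ and $\zz{I\,g\,I'c'}$ are
contractible, since their homotopy colimits are mapping cylinders retracting
onto $B1$. So is $\zz{\bar c\,I\,g\,I'}$, which gives the homotopy pushout of
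$B1\leftarrow BY\to BY'$, where the second map is an equivalence. Hence
$\zz{I}=\zz{I\,g\,I'}=\zz{I'}$ in $H$.
\end{proof}

\begin{prooflike}{Proof of Theorem~\ref{thm:counter}}
Each of $\D$ and $\LL$ is Cauchy-complete, has M\"obius inversion and has no
non-trivial automorphisms. These properties pass to the product
$\A=\D\times\LL\times\LL$.

Let $p\colon\C\to\D$ be the projection, and for a diagram $Y$ on $\D$ put
$F(Y)=e(p^*Y)\in H$. This is additive on sums. Since $B(p^*Y)\simeq BY$, it
takes the value $\star$ on contractible diagrams.

We claim that $F$ satisfies~(\ref{eq:add}). Let $j\colon U\to Y$ be the
inclusion and $c\colon U\to1$ the unique map. By Lemma~\ref{lemma:cut}, applied
now to zigzags on $\D$,
\[
\zz{\bar\jmath\,I_U\,c}=\zz{\bar\jmath\,I_U}+\zz{I_U\,c}-\zz{I_U}
\]
in $\Gamma(\C)$. The evident cocones on these four zigzags induce maps from the
four diagrams to $p^*(Y/U)$, $p^*Y$, $p^*1$ and $p^*U$ respectively. All are
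weak equivalences: the first because $B(Y/U)$ is the homotopy pushout of
$BY\leftarrow BU\to B1$, and the others because a mapping cylinder retracts
onto its codomain. Applying $e$ and using Lemma~\ref{lemma:e} proves the claim.

Lemmas~\ref{lemma:contr} and~\ref{lemma:add} now give $\star=\star+\star$, so
$\star=0$. By the definition of $H$, there are contractible diagrams
$C_1,\ldots,C_n$ and $C'_1,\ldots,C'_n$ on $\A$ such that
$1=\sum_k(C'_k-C_k)$ in $\Gamma(\A)$. Put $X=1+\sum_kC_k$ and $X'=\sum_kC'_k$.
These are $r$-equivalent, and their colimits have $n+1$ and $n$ elements.
\end{prooflike}

\section{Appendix: classifying spaces}

We record the standard facts used above.

For a diagram $X$ on $\A$, the set of $n$-simplices of the nerve of $\elt{X}$
is the sum of the sets $Xa_0$ over all strings $a_0\to\cdots\to a_n$ in $\A$.
Consequently $X\mapsto BX$ preserves finite colimits and takes subdiagrams to
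subcomplexes. In particular, it takes a pushout along an injection to a
homotopy pushout. The same description identifies the rational chain complex of
the nerve with the bar complex computing $\Tor^\Lambda_*(T,\Q X)$.

A category is contractible if it has an initial or a terminal object, or is
cofiltered~\cite[\S1]{Q}. \demph{Quillen's Theorem~A}~\cite[\S1]{Q} states that
a functor $i$ induces a homotopy equivalence of classifying spaces if
$d\downarrow i$ is contractible for every object $d$ of its codomain.

\demph{Thomason's theorem}~\cite[Theorem~1.2]{T} states that for a functor
$\Phi$ from a small category to the category of small categories, there is a
homotopy equivalence, natural in $\Phi$, from the homotopy colimit of the
classifying spaces of the values of $\Phi$ to the classifying space of the
Grothendieck construction of $\Phi$.

\end{document}
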